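# A short proof of the Cheeger–Müller theorem for fibered cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin, Rochon and Sher proved a Cheeger–Müller theorem for manifolds with fibered cusps by building a pseudodifferential surgery calculus and a surgery heat calculus. We give a short proof of the full theorem. Beyond the theorem for closed manifolds, its analytic inputs are finite propagation speed, elliptic estimates and the classical heat expansion. A brief supplement removes the evenness hypotheses on the metrics.

## 1. Introduction

### 1.1 The theorem

Let $\bar M$ be a compact $m$-manifold with interior $M$ and boundary $H$. Let $\phi:H\to Y$ be a fiber bundle over a closed manifold, and put $n=\dim Y+1$. Fix a collar $[0,1)_x\times H$, and set $x=1$ outside it. Let $F\to\bar M$ be a flat real vector bundle with a smooth metric $h$, not necessarily parallel. On the collar we identify $F$ with the pullback of $F|_H$ by parallel transport.

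Take local coordinates $(y,z)$ on $H$ with $\phi(y,z)=y$, and put $b=(\log x,y)$. A *fibered cusp metric* is a metric on $M$ which on the collar has the form
$$
g=A_{ij}\,db^i db^j+2B_{ik}\,db^i(x\,dz^k)+C_{kl}\,(x\,dz^k)(x\,dz^l), \tag{1}
$$
with coefficient matrix smooth in $(x,y,z)$ and positive definite up to $x=0$. Such a metric is complete. We call $(g,h)$ *even* if the Taylor polynomials of degree $n$ at $x=0$ are even in $x$ for $A,C,h$, and odd in $x$ for $B$. This does not depend on the coordinates $(y,z)$.

This class contains the metrics of [1, Corollary 12.2]. There $h$ has an even Taylor series, and $g$ is the sum of three parts:

- a product-type metric $dx^2/x^2+\phi^*g_Y+x^2g_{H/Y}$;
- purely horizontal and purely vertical terms whose coefficients are $O(x^2)$ and even;
- a remainder with coefficients $O(x^{n+1})$.

The vertical forms are spanned by the forms $x\,dz^k+x\,\Gamma^k_i(y,z)\,dy^i$, so such a pair is even in our sense.

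Let $D=d+d^*$ act on $F$-valued forms, and let $\Delta_q$ be $D^2$ in degree $q$. Define
$$
\zeta_q(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\big(\operatorname{Tr}e^{-t\Delta_q}-\dim\ker\Delta_q\big)\,dt,\qquad
\log T(M)=\frac12\sum_q(-1)^q q\,\zeta_q'(0).
$$
We write $\tau$ for Reidemeister torsion with coefficients in $F$, normalized as in [1]: the complex $\mathbb R\xrightarrow{a}\mathbb R$ in degrees $0,1$ has torsion $|a|$.

**Theorem A** (Albin–Rochon–Sher [1, Theorem 1.3 and Corollary 12.2]). *Suppose that $m$ is odd, $\dim Y$ is even, $F$ has unimodular holonomy, $(g,h)$ is even, and*
$$H^*(\phi^{-1}(y);F)=0\quad\text{for all }y\in Y.$$
*Then $e^{-t\Delta_q}$ is trace class, and $\zeta_q$ extends meromorphically to $\mathbb C$ and is regular at $0$. The natural maps $\ker\Delta_q\to H^q(M;F)\leftarrow H^q(\bar M,H;F)$ are isomorphisms. If $\mu$ is an orthonormal basis of the $L^2$ harmonic forms, then*
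$$T(M)=\tau(\bar M,H;\mu)\,\tau(H)^{1/2}.$$

The version for an arbitrary basis of cohomology follows by a change of basis.

### 1.2 Previous work and what is new

To my knowledge, the only previous proof in this generality is that of [1]. It constructs the resolvent and the heat kernel of a degenerating family of closed manifolds as polyhomogeneous distributions on blown-up spaces. Those constructions also apply to Witt bundles; we neither use nor reprove them.

When $Y$ is a point, the acyclicity hypothesis was relaxed to the Witt condition in [2], by the same method. Vertman [16] did this for exact cusps and unitary holonomy, using a gluing formula and computations with Bessel functions. Pfaff [15] and Müller–Rochon [14] treat hyperbolic manifolds with different, degenerating bundle metrics.

**The new contribution is an elementary proof of Theorem A**, given in §§2–4. It uses no result of [1], no pseudodifferential calculus, no resolvent construction, and no variation or gluing formula for analytic torsion.

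The idea is as follows. Magnify the cusp by $1/\lambda$ near $x=\lambda$. The resulting metrics on $\mathbb R^n\times Z$, where $Z$ is a fiber, extend smoothly through $\lambda=0$. To order $n$, changing the sign of $\lambda$ is the same as reflecting $\mathbb R^n$. This gives one local heat kernel estimate, Proposition 3. From it we get the trace class property, the Hodge theorem, the absence of small eigenvalues, the meromorphic continuation and the torsion formula.

The method also gives a result which appears to be new. Its proof, in §5, is not needed for Theorem A.

**Theorem B.** *Theorem A remains true if evenness is replaced by the conditions*
$$A_{ij}\,db^idb^j=dx^2/x^2+g_Y+O(x^2),\qquad B=O(x)$$
*on the coefficients in (1), where $g_Y$ is a metric on $Y$. In particular, it holds for every smooth $h$ and every $g$ of product type up to $O(x^2)$.*

Several ideas are borrowed. Comparing with the double, and excluding a constant term by parity, is the strategy of [1]. Localization by the wave equation is due to Cheeger–Gromov–Taylor [7]. Rescaling the base is standard for adiabatic limits [4], and reflection parity in a rescaled expansion appears in [9]. The counting argument in §5 follows Gilkey [10].

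### 1.3 Results used without proof

Besides basic elliptic theory and de Rham theory, we use the following.

**(I)** On a complete manifold, $D$ and its powers are essentially self-adjoint, and $e^{i\sigma D}$ propagates supports at speed at most $1$ [8].

**(II)** On a closed $m$-manifold, the heat kernel of $\Delta_q$ on the diagonal has an expansion $\sum_{j\ge0}a_jt^{j-m/2}$ as $t\to0$. In a smooth compact family, the expansion is uniform and the $a_j$ are smooth [3, Chapter 2].

**(III)** On a closed odd-dimensional manifold with unimodular $F$ and arbitrary metrics, $T=\tau$ for an orthonormal basis of harmonic forms [6, 12, 13]. See [5] for a proof without orientability.

**(IV)** If $F$ is unimodular and acyclic on a subcomplex $X'\subset X$, then $\tau(X;\mu)=\tau(X,X';\mu)\,\tau(X')$. Moreover $\tau(X'\times[0,1])=\tau(X')$ [11, 13].

## 2. Two lemmas

Every manifold below carries a Riemannian metric and a flat bundle with a metric. We fix a degree $q$ and usually omit it. For complete $X$, consider the density
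$$k_X(t)=\operatorname{tr}e^{-t\Delta_q}(p,p)\,d\mathrm{vol}(p).$$
By the spectral theorem, it is nonnegative, decreases in $t$, and integrates to $\operatorname{Tr}e^{-t\Delta_q}$. It dominates $|\omega|^2d\mathrm{vol}$ for every harmonic $q$-form $\omega$ of $L^2$ norm one. It is unchanged when $(g,t)$ is replaced by $(\lambda^{-2}g,\lambda^{-2}t)$.

Suppose $F$ is acyclic on a closed manifold $Z$. Then $Q=d^*\Delta^{-1}$ is bounded on $L^2$, preserves smoothness, and satisfies $dQ+Qd=1$. Let $Q$ act slice by slice on a product $U\times Z$, with $Q(\alpha\wedge\omega)=(-1)^{\deg\alpha}\alpha\wedge Q\omega$ for forms $\alpha$ on $U$. It anticommutes with $d_U$, so
$$dQ+Qd=1\quad\text{on }U\times Z. \tag{2}$$

**Lemma 1 (locality).** *Suppose that complete $m$-manifolds $X,X'$ agree, with all their data, on the ball of radius $R\ge1$ about a point $p$. Then at $p$, for all $t>0$ and $N\ge 0$,*
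$$|k_X(t)-k_{X'}(t)|\le C_N\,(t/R^2)^N\,d\mathrm{vol}.$$
*The constant depends on the geometry only through $C^\infty$ bounds for $g^{\pm1},h^{\pm1}$, in a flat frame, on a coordinate ball of fixed radius about $p$ inside the common ball.*

*Proof.* Sobolev's inequality and interior elliptic estimates give $|u(p)|\le C\|(1+D^2)^mu\|_{L^2}$. Hence the kernel of $f(D)$ at $(p,p)$ is bounded by $C^2\sup_\xi(1+\xi^2)^{2m}|f(\xi)|$.

Choose $\psi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put
$$\rho_a(\xi)=(4\pi a)^{-1/2}\int(1-\psi(\sigma))\,e^{-\sigma^2/4a}e^{i\sigma\xi}\,d\sigma .$$
Integration by parts gives $\sup_\xi(1+\xi^2)^{2m}|\rho_a(\xi)|\le C_Na^N$ for all $a>0$. The function $e^{-t\xi^2}-\rho_{t/R^2}(R\xi)$ has Fourier transform supported in $(-R,R)$. By (I), this function of $D$ has the same kernel at $(p,p)$ on $X$ and on $X'$. The two bounds above control the remaining term. ∎

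Now let $F$ be acyclic on a closed manifold $Z$ of dimension $m-n$. Let $c=(A,B,C,h)$ consist of a metric with blocks $A,B,C$ on $\mathbb R^n\oplus TZ$ and a metric $h$ on $F$. Suppose that $c$ depends smoothly on $(\lambda,b)\in[-\lambda_0,\lambda_0]\times\mathbb R^n$, is uniformly positive, and is bounded with all derivatives. Call $c$ *even* if it satisfies the condition of §1.1 with $\lambda$ in place of $x$.

For $\theta=(\lambda,b)$ in a compact box $\Pi$, let $X_\theta$ be $\mathbb R^n_w\times Z$ with the metrics $c(\lambda,b+\lambda w)$. Define $K$ by integrating over the fiber $w=0$:
$$K(t,\theta)\,|dw|=\int_{\{0\}\times Z}k_{X_\theta}(t).$$

**Lemma 2 (the model).** *The function $K$ is smooth in $\theta$, and in the topology of $C^\infty(\Pi)$,*
$$K\sim\sum_{j\ge0}a_j\,t^{j-m/2}\quad(t\to0),\qquad K=O(t^{-\infty})\quad(t\to\infty). \tag{3}$$
*If $c$ is even and $n$ is odd, then*
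$$\partial_\lambda^nK\big|_{\lambda=0}=0. \tag{4}$$

*Proof.* **Spectral gap.** The metrics of $X_\theta$ are uniformly equivalent to fixed product metrics, so $Q$ is uniformly bounded on $L^2(X_\theta)$. For smooth compactly supported $u$, (2) gives
$$\|u\|^2=\langle Qu,d^*u\rangle+\langle Q\,du,u\rangle\le C\|u\|\,\|D_\theta u\|.$$
Thus the spectra of the $D_\theta$ avoid a fixed neighborhood of $0$.

**Derivatives in $\theta$.** We claim that for a Schwartz function $f$ and $p\in\{0\}\times Z$, the kernel $f(D_\theta)(p,p)$ is smooth in $\theta$, and each derivative is bounded by a Schwartz seminorm of $f$. Here kernels are taken relative to a fixed product density, and all bounds are uniform in $p$ and $\theta$.

Let $W^l$ denote the $L^2$ Sobolev spaces of $\mathbb R^n\times Z$. By uniform ellipticity, for $l\ge 0$ the $W^l$ norm is equivalent to $\sum_{i\le l}\|D_\theta^iu\|$. So $e^{i\sigma D_\theta}$ is bounded on $W^l$, and by duality on $W^{-l}$, uniformly in $\sigma$ and $\theta$.

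Let $\delta_p\in W^{-m}$ be a Dirac section at $p$, and let $\partial^j$ denote a $\theta$-derivative of order $j$. By Duhamel's formula, $\partial^j(e^{i\sigma D_\theta}\delta_p)$ is a finite linear combination of integrals of
$$e^{i\sigma_0D_\theta}(\partial^{j_1}D_\theta)\,e^{i\sigma_1D_\theta}\cdots(\partial^{j_l}D_\theta)\,e^{i\sigma_lD_\theta}\delta_p,\qquad j_i\ge1,\quad \textstyle\sum j_i=j, \tag{5}$$
over simplices $\sum\sigma_i=\sigma$. By (I), each intermediate distribution in (5) is supported in $|w|\le C|\sigma|$. There the coefficients of the first-order operator $\partial^{j_i}D_\theta$, and all their spatial derivatives, are $O((1+|\sigma|)^{j_i})$. Therefore
$$\|\partial^j(e^{i\sigma D_\theta}\delta_p)\|_{W^{-m-j}}\le C_j(1+|\sigma|)^{2j}.$$

Put $v=f(D_\theta)\delta_p$. Fourier inversion for $\xi^Nf(\xi)$ now bounds $\partial^j(D_\theta^Nv)$ in $W^{-m-j}$ by a seminorm of $f$, for every $N$. The difference $D_\theta^N\partial^jv-\partial^j(D_\theta^Nv)$ involves only lower $\theta$-derivatives of $v$. By induction on $j$ and elliptic regularity, $\partial^jv$ is bounded in $W^{N-m-j}_{\rm loc}$ by a seminorm of $f$, for every $N$. Evaluating at $p$ proves the claim.

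**Asymptotics.** Choose a smooth function $\psi$ which vanishes near $0$ and equals $1$ outside the spectral gap. As $t\to\infty$, every seminorm of $\psi(\xi)e^{-t\xi^2}$ decays exponentially. The claim gives the second half of (3).

For the first half, modify the metrics outside a fixed large ball in $w$, so as to obtain a smooth family on the product of a torus with $Z$. Lemma 1 and (II) give the expansion in $C^0(\Pi)$, with smooth coefficients. Let $K_N$ be the remainder after $N$ terms, so that $\|K_N\|_{C^0}=O(t^{N-m/2})$. The claim, applied to $e^{-t\xi^2}$, gives $\|K_N\|_{C^{2j}}=O(t^{-L_j})$ with $L_j$ independent of $N$. The interpolation inequality
$$\|K_N\|_{C^j}^2\le C\,\|K_N\|_{C^0}\|K_N\|_{C^{2j}},$$
with $N$ arbitrarily large, gives the expansion in $C^j(\Pi)$.

**Parity.** Fix $b$. By (5), $\partial_\lambda^nK|_{\lambda=0}$ depends only on the $\lambda$-derivatives at $0$, of order at most $n$, of the metrics of $X_{(\lambda,b)}$. The reflection $w\mapsto-w$ fixes the fiber $w=0$ and carries the metrics of $X_{(-\lambda,b)}$ to
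$$(A,-B,C,h)(-\lambda,\,b+\lambda w).$$
If $c$ is even, these agree with $c(\lambda,b+\lambda w)$ to order $n$ in $\lambda$. So $K(t,-\lambda,b)$ and $K(t,\lambda,b)$ have the same $n$-th derivative at $\lambda=0$. For odd $n$ this is (4). ∎

## 3. The heat kernel of a collapsing fibration

Let $\pi:V\to S$ be a fiber bundle with closed fibers, where $\dim V=m$ and $\dim S=n$. Let $F\to V$ be flat and acyclic on each fiber. A *collapsing family* is a family of metrics $(g_\lambda,h_\lambda)$, for small $\lambda>0$, with the following property. In coordinates $(b,z)$ with $\pi(b,z)=b$, the metric $g_\lambda$ has the form (1) with $\lambda$ in place of $x$, and $c=(A,B,C,h_\lambda)$ is smooth in $(\lambda,b,z)$ and positive definite up to $\lambda=0$. Evenness is defined as before. We write $\pi_*$ for integration of densities over the fibers.

**Proposition 3.** *Fix a collapsing family and a compact set $S_0\subset S$. There are densities $K(t,\lambda)$ near $S_0$, smooth in $(\lambda,b)$ up to $\lambda=0$ and satisfying (3), with the following property. If $\lambda$ is small and $X$ is any complete manifold containing $(V,g_\lambda,F,h_\lambda)$ as an open subset, then on $S_0$*
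$$\pi_*k_X(t)=\lambda^{-n}K(t/\lambda^2,\lambda)+O\big((t\lambda)^N\big)\qquad\text{for all }t>0,\ N\ge0. \tag{6}$$
*The constants do not depend on $t$, $\lambda$ or $X$. If the family is even and $n$ is odd, then $K$ satisfies (4).*

*Proof.* By a partition of unity, it suffices to work near one point of $S$. Over a coordinate ball, trivialize $V$ and identify $F$ with the pullback of a flat bundle on the fiber $Z$. Outside a smaller ball, use a cutoff in $b$ to interpolate $c$ to fixed product data. Extend the result smoothly to small negative $\lambda$. These operations preserve positivity and evenness. Let $K$ be given by Lemma 2, and regard it as the density $K\,|db|$.

For $b$ near the center of the ball, the map $(w,z)\mapsto(b+\lambda w,z)$ identifies $X_{(\lambda,b)}$ with $(X,\lambda^{-2}g_\lambda)$ up to distance $\delta/\lambda$ from the fiber $w=0$. Here $\delta>0$ is fixed. Apply Lemma 1 at time $t/\lambda^2$ with $R=\delta/\lambda$, and use $|dw|=\lambda^{-n}|db|$. We obtain
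$$\pi_*k_X(t)-\lambda^{-n}K(t/\lambda^2,\lambda)=O(\lambda^{-n}t^{2N+n}).$$
This proves (6) for $t\le\lambda$.

At $t=\lambda$ the second term on the left is $O(\lambda^\infty)$ by (3), and hence so is the first. Both terms are nonnegative and decrease in $t$. So both are $O(\lambda^{\infty})$ for all $t\ge\lambda$, which proves (6) in that range. ∎

## 4. Proof of Theorem A

The Leray spectral sequence of $\phi$ gives $H^*(H;F)=0$. Hence the natural map from $H_c^*(M;F)=H^*(\bar M,H;F)$ to $H^*(M;F)$ is an isomorphism.

### Step 1. The double

For small $\varepsilon>0$, put $r=2+\log(x/\varepsilon)$. Fix metrics $g_Y$ on $Y$ and $g_H$ on $H$. Fix a cutoff $\chi(r)$ with values in $[0,1]$, equal to $1$ near $0$ and to $0$ for $r\ge1$. On $\{r\ge0\}\subset M$, replace $(g,h)$ by
$$(1-\chi)\,(g,h)+\chi\,\big(dr^2+\phi^*g_Y+\varepsilon^2g_H,\ h|_H\big).$$
These data are a product near $r=0$. Doubling along $r=0$ gives a closed manifold $M_\varepsilon$ with a unimodular flat bundle. Extend $r$ to it as an odd function. Then $M_\varepsilon$ consists of the *neck* $\{|r|\le2\}$ and two copies of $\{x>\varepsilon\}$.

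We apply Proposition 3 to two families. By (1), both are even collapsing families over the product of an interval with $Y$.

The first is $\{|r|<3\}\subset M_\varepsilon$, with parameter $\varepsilon$. Integrating (6) over $[-2,2]\times Y$ gives
$$\int_{\rm neck}k_{M_\varepsilon}(t)=\varepsilon^{-n}K^{\rm neck}(t/\varepsilon^2,\varepsilon)+O\big((t\varepsilon)^N\big). \tag{7}$$

The second is the shell $\{x=\lambda e^{\rho}:|\rho|<1\}$, with parameter $\lambda$. It lies in $M$, and also in $M_\varepsilon$ whenever $\varepsilon\le\lambda$. Integrate (6) over $\{\rho=0\}\times Y$. For $x$ below a fixed $x_0$, the push-forward of $k_M(t)$ to the $x$-axis is therefore
$$\Big[x^{-n}K^{\rm cusp}(t/x^2,x)+O\big((tx)^N\big)\Big]\frac{dx}{x}. \tag{8}$$
The same formula holds on each half of $M_\varepsilon$ for $\varepsilon\le x\le x_0$, uniformly in $\varepsilon$. The functions $K^{\rm neck}$ and $K^{\rm cusp}$ satisfy (3) and (4).

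For fixed $t$, the bracket in (8) is $O(x^\infty)$. Hence $\Theta(t)=\operatorname{Tr}e^{-t\Delta_q}$ is finite on $M$, and the spectrum is discrete. Also, every $L^2$ harmonic form $\omega$ satisfies
$$\|\omega\|_{L^2(x\le2\varepsilon)}=O(\varepsilon^\infty). \tag{9}$$

### Step 2. Comparison of heat traces

Let $\Theta_\varepsilon$ be the heat trace of $M_\varepsilon$ in degree $q$. Write
$$\Theta_\varepsilon(t)-2\Theta(t)=E_\varepsilon(t)+R_\varepsilon(t), \tag{10}$$
where
$$E_\varepsilon(t)=\varepsilon^{-n}K^{\rm neck}(t/\varepsilon^2,\varepsilon)-2\int_0^\varepsilon x^{-n}K^{\rm cusp}(t/x^2,x)\,\frac{dx}x .$$
We claim that for each $N\ge1$,
$$\sup_{t>0}\,t^{-N}|R_\varepsilon(t)|\to0\quad\text{as }\varepsilon\to0. \tag{11}$$

Fix $\eta\in(0,x_0)$. By (7) and (8), the neck and the region $x<\eta$ contribute $O((t\eta)^N)$ to $R_\varepsilon$, uniformly in $\varepsilon<\eta$. The region $x\ge\eta$ is compact, and $M$ and $M_\varepsilon$ agree on balls about its points whose radii tend to infinity. By Lemma 1 it contributes $o(1)\,t^N$. Letting $\varepsilon\to0$ and then $\eta\to0$ proves (11).

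For $t\ge1$, (3) gives $E_\varepsilon(t)=O(\varepsilon t^{-N})$ for every $N$. In particular, $\Theta_\varepsilon(t)\to2\Theta(t)$ for each $t\ge 1$.

### Step 3. Harmonic forms

Let $\varphi_\varepsilon=\varphi(x/\varepsilon)$, where $\varphi$ is smooth, vanishes near $[0,1]$, and equals $1$ on $[2,\infty)$. Then $|d\varphi_\varepsilon|_g$ is bounded uniformly in $\varepsilon$. Use (2) on the collar, with $H$ in place of $Z$. For $\omega\in\ker\Delta_q$, put
$$\omega_\varepsilon=\omega-d\big((1-\varphi_\varepsilon)Q\omega\big)=\varphi_\varepsilon\omega+d\varphi_\varepsilon\wedge Q\omega .$$
This form is closed, cohomologous to $\omega$, and compactly supported in $\{x>\varepsilon\}$.

On $\{\varepsilon\le x\le2\varepsilon\}$, the metric $g$ is within a factor $O(\varepsilon^{-2})$ of $dx^2/x^2+g_H$. So the norm of $Q$ there is at most a fixed power of $1/\varepsilon$. By (9),
$$\omega_\varepsilon\to\omega,\qquad\varphi_\varepsilon\omega\to\omega,\qquad D(\varphi_\varepsilon\omega)\to0\qquad\text{in }L^2. \tag{12}$$

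The map $\ker\Delta_q\to H^q(M;F)$ is injective. Indeed, if $\omega$ is exact, then $\omega_\varepsilon$ has a compactly supported primitive, because $H_c^*\cong H^*$. Thus $\langle\omega,\omega_\varepsilon\rangle=0$, and $\omega=0$ by (12).

The map is also surjective. Every class contains a compactly supported form $\alpha$. Let $P$ be the harmonic projection and $G$ the Green operator, which is bounded since the spectrum is discrete. Then $G\alpha$ is smooth and $dG\alpha=Gd\alpha=0$. Hence $\alpha-P\alpha=dd^*G\alpha$.

### Step 4. The limit of $T(M_\varepsilon)$

Put $\beta=\dim\ker\Delta_q$. The neck is acyclic, so extension by zero identifies $H_c^q(M;F)^{\oplus2}$ with $H^q(M_\varepsilon;F)$. By Step 3, the harmonic $q$-forms on $M_\varepsilon$ have dimension $2\beta$.

Choose $t_0\ge 1$ with $\Theta(t_0)-\beta<1/4$. By Step 2, $\Theta_\varepsilon(t_0)-2\beta<1/2$ for small $\varepsilon$. Therefore
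$$\text{every positive eigenvalue of }\Delta_q\text{ on }M_\varepsilon\text{ exceeds }\gamma=(\log2)/t_0. \tag{13}$$

For $\omega\in\mu$, place $\omega_\varepsilon$ in either half of $M_\varepsilon$. The resulting forms represent the basis $\mu\sqcup\mu$ of cohomology. By (12) and (13), their harmonic projections differ by $o(1)$ in $L^2$ from the corresponding copies of $\varphi_\varepsilon\omega$. So the Gram matrix of these projections tends to the identity. Now (III) gives $T(M_\varepsilon)/\tau(M_\varepsilon;\mu\sqcup\mu)\to1$. Applying (IV) to the neck, we get
$$\lim_{\varepsilon\to0}T(M_\varepsilon)=\tau(\bar M,H;\mu)^2\,\tau(H). \tag{14}$$

### Step 5. Comparison of zeta functions

Write $\widetilde f(s)=\int_0^\infty t^{s-1}f(t)\,dt$.

For $t\ge1$, (13) gives $0\le\Theta_\varepsilon(t)-2\beta\le e^{-\gamma(t-1)}\Theta_\varepsilon(1)$, and $\Theta_\varepsilon(1)$ is bounded. Also $\Theta(t)-\beta$ decays exponentially. By (10), $R_\varepsilon(t)=O(t^{-N})$ for $t\geq 1$ and every $N$, uniformly in $\varepsilon$. Together with (11) and dominated convergence, this shows that $\widetilde R_\varepsilon$ is entire and that $\widetilde R_\varepsilon(0)\to0$.

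Let $\zeta_{q,\varepsilon}$ be the zeta function of $M_\varepsilon$. It is meromorphic on $\mathbb C$ and regular at $0$, by (II). For $\operatorname{Re}s>m/2$, (10) gives
$$\Gamma(s)\big(\zeta_{q,\varepsilon}(s)-2\zeta_q(s)\big)=\varepsilon^{2s-n}\widetilde K^{\rm neck}(s,\varepsilon)-2\int_0^\varepsilon x^{2s-n}\widetilde K^{\rm cusp}(s,x)\,\frac{dx}x+\widetilde R_\varepsilon(s). \tag{15}$$

By (3), each of the two functions $\widetilde K(s,x)$ is meromorphic in $s\in\mathbb C$, with values in functions smooth up to $x=0$. Its poles lie in $m/2-\mathbb N_0$. **Since $m$ is odd, $0$ is not a pole.** For $J>n$, take the Taylor expansion
$$\widetilde K(s,x)=\sum_{j<J}\kappa_j(s)\,x^j+x^JL(s,x).$$
**Since $n$ is odd, (4) gives $\kappa_n\equiv0$.** The integral in (15) therefore equals
$$\sum_{j<J,\ j\ne n}\kappa^{\rm cusp}_j(s)\,\frac{\varepsilon^{2s-n+j}}{2s-n+j}+\int_0^\varepsilon x^{2s-n+J}L^{\rm cusp}(s,x)\,\frac{dx}x. \tag{16}$$
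This is meromorphic for $\operatorname{Re}s>(n-J)/2$ and regular at $0$. As $J$ is arbitrary, (15) continues $\zeta_q$ to $\mathbb C$ and shows that it is regular at $0$.

Take $J=n+1$ and $s=0$. Then both (16) and the neck term in (15) are linear combinations of $\varepsilon^{-n},\dots,\varepsilon^{-1}$, up to $O(\varepsilon)$. Since $1/\Gamma(s)=s+O(s^2)$, the right side of (15) at $s=0$ equals $\zeta_{q,\varepsilon}'(0)-2\zeta_q'(0)$. Summing over $q$ with weights $\frac12(-1)^qq$ gives
$$\log T(M_\varepsilon)=2\log T(M)+p(1/\varepsilon)+o(1),$$
where $p$ is a polynomial with no constant term. By (14) the left side converges, so $p=0$. Hence $T(M)^2=\tau(\bar M,H;\mu)^2\,\tau(H)$, and Theorem A is proved. ∎

## 5. Supplement: proof of Theorem B

Use the given $g_Y$ in Step 1. Both collapsing families then satisfy
$$A=dr^2+g_Y+O(\lambda^2),\qquad B=O(\lambda), \tag{17}$$
where $r$ denotes the coordinate on the interval.

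Evenness was used only to obtain $\kappa_n\equiv0$ in Step 5. Without it, the term $j=n$ adds at most a simple pole to (15) at $0$, so each $\zeta_q$ is still regular there. The rest of Step 5 needs only the vanishing of the weighted sum of the $\kappa_n$ over $q$. Put $\mathbf K=\sum_q(-1)^qqK_q$, with $K_q$ the density of Proposition 3 in degree $q$. It suffices to prove that (17) implies
$$\int_{\{r_0\}\times Y}\partial_\lambda^n\mathbf K\big|_{\lambda=0}=0\qquad\text{for all }t\text{ and }r_0. \tag{18}$$

On a product $\mathbb R\times X'$, the heat densities satisfy $k_q=(4\pi t)^{-1/2}(k'_q+k'_{q-1})\,|dr|$. Therefore
$$\sum(-1)^qk_q=0,\qquad\sum(-1)^qq\,k_q=-(4\pi t)^{-1/2}\sum(-1)^qk_q'\,|dr|. \tag{19}$$

By (6) at time $\lambda^2t$, the Taylor series of $\mathbf K$ in $\lambda$ does not depend on the chart used to construct it. At a point $(r_0,y)$, use $b^0=r-r_0$ and normal coordinates $b^1,\dots,b^{n-1}$ on $Y$. Then $c(0,0)$ is a product.

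Split the rest of the degree $n$ Taylor polynomial of $c$ into terms. Each term is $\lambda^jb^\alpha$ times a tensor on $Z$, times two factors $db^i$ (in $A$), one such factor (in $B$), or none (in $C$ and $h$). Give it *weight* $j+|\alpha|$. Let $e_i$ count its factors $b^i$ and $db^i$, and put $e'=e_1+\dots+e_{n-1}$.

Multiply each term by an independent real variable. By (5), $\partial_\lambda^n\mathbf K|_{\lambda=0}$ becomes a polynomial in these variables, and each of its monomials has total weight $n$. Extend $e_i$ and $e'$ additively to monomials. We make three observations.

1. Only monomials with every $e_i$ even occur, by invariance under the reflection $w^i\mapsto-w^i$.

2. No monomial with two of the $e_i$ equal to zero occurs. To find its coefficient, we may delete all terms involving either index. The model can then be chosen to be a product with $\mathbb R^2$, and $\mathbf K=0$ by (19).

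3. When all variables equal $1$, the monomials with $e_0=0$ add up to $\partial_\lambda^n\mathbf K|_{\lambda=0}$ for the product of $\mathbb R$ with the slice $(\{r_0\}\times H,g_\lambda,h_\lambda)$. The integral of this sum over $Y$ vanishes. This follows from (6) and (19), because $\int_H\sum(-1)^qk'_q$ is the Euler characteristic of $H^*(H;F)=0$.

Every other monomial thus has $e_0\ge2$ and $e'\ge2(n-2)$. We show that there are none.

By (17), every term has weight at least $e_0+e'$, except for the Taylor terms of $g_Y$. Those have $e_0=0$, weight $|\alpha|\ge2$ and $e'=|\alpha|+2$. So every term has weight at least $e_0+e'/2$, with equality only if $e'\in\{0,4\}$. A remaining monomial would satisfy
$$n\ge e_0+e'/2\ge2+(n-2)=n.$$
Equality forces $e'=2(n-2)$ and $4\mid e'$, which is impossible for odd $n$. This proves (18) and Theorem B. ∎
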